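# A short proof of Eftekhary's theorem on Floer simple dual knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a knot of genus $g$ in an L-space homology sphere, and let $n\ge 2g$. Eftekhary proved that the dual knot of $n$-surgery is Floer simple exactly when the knot Floer complex of $K$ is a staircase, and that the surgery is then an L-space. We deduce this from a comparison of the two basepoints and the irreducibility of $U$ in $\mathbb F[U]$. The proof uses no dual knot surgery formula, mapping cone formula, immersed curves, or structure theorem for L-space knots. We also reprove that $n\ge 2g$ is necessary, and show by example that this companion statement fails for general homology spheres.

## 1. The theorem

All Floer groups have coefficients in $\mathbb F=\mathbb Z/2$. A rational homology sphere $Z$ is an *L-space* if $\dim\widehat{HF}(Z,\mathfrak t)=1$ for every Spin$^c$ structure $\mathfrak t$. A knot $J\subset Z$ is *Floer simple* if
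$$\dim\widehat{HFK}(Z,J)=\dim\widehat{HF}(Z).$$
This definition does not require $Z$ to be an L-space.

Let $K$ be a knot of genus $g$ in an integer homology sphere $X$, and let $n$ be a positive integer. Write $Y=X_n(K)$ for the surgery and $K_n\subset Y$ for the core of the surgery torus.

**Theorem 1** (Eftekhary [E, Theorem 1.2]). *Suppose that $X$ is an L-space and $n\ge 2g$. The following are equivalent.*

**(a)** *$K_n$ is Floer simple.*

**(b)** *$Y$ is an L-space.*

**(c)** *There are integers $-g=n_{-k}<\dots<n_k=g$, with $n_{-i}=-n_i$, such that $\widehat{CF}(X)$, filtered by $K$, is filtered homotopy equivalent to the following "staircase". It has a basis $x_{-k},\dots,x_k$, with $x_i$ in filtration level $n_i$, and*
$$\partial x_i=\begin{cases}x_{i-1}&k-i\text{ odd},\\ 0&k-i\text{ even}.\end{cases}$$
*The Maslov degrees $\mu_i$ of the $x_i$ are given by $\mu_k=d(X)$, the degree of $\widehat{HF}(X)$, and, for $i<k$,*
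$$\mu_i=\begin{cases}\mu_{i+1}-2(n_{i+1}-n_i)+1&k-i\text{ odd},\\ \mu_{i+1}-1&k-i\text{ even}.\end{cases}$$

Under (c), $\widehat{HFK}(X,K,s)$ is $\mathbb F$ in degree $\mu_i$ if $s=n_i$, and is zero otherwise. It is thus determined by $d(X)$ and the Alexander polynomial $\sum_i(-1)^{k-i}t^{n_i}$. Since (c) does not involve $n$, it implies (a) and (b) for every positive $n\ge 2g$.

*Conventions.* We use the standard convention, in which the differential lowers the filtration. In [E] it raises the filtration, and the complex displayed there is the dual of ours. Dualizing gives $x_i^*\mapsto x_{i+1}^*$ for $k-i$ positive and even, and negates the degrees, which yields the recursion for the $\delta_i$ of [E]. In that recursion, $g(K)$ and $d(Y)$ are misprints for $k$ and the degree of the generator of homology, as the proof there shows.

### Previous proofs

Eftekhary compares his surgery formula for $\widehat{HFK}(Y,K_n)$ with the Ozsváth–Szabó mapping cone for $\widehat{HF}(Y)$. He translates (a) into the vanishing of a family of maps, and extracts (c) by an induction from both ends of the complex.

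Two of the implications were known earlier. Ozsváth and Szabó [OS3] proved (b)⇒(c). Hedden [He] and Rasmussen [R2] proved (b)⇒(a). Hedden used [OS3] and his computation for Whitehead doubles, and Rasmussen used the mapping cone.

Rasmussen and Rasmussen [RR] later developed a general theory of Floer simple knots, but their definition assumes that the ambient manifold is an L-space. Today the theorem can also be read off from immersed curves [HRW, Ha]. That route is pictorially short, but it rests on the classification of Floer complexes by curves and on pairing theorems for both $Y$ and $K_n$. Li and Ye [LY] study the analogous condition in instanton theory.

### What is new

Theorem 1 is not new; the proof is. It has two ingredients.

1. The implication (a)⇒(b) is a direct count. Floer simplicity forces $\dim\widehat{HF}(Y,\mathfrak t)$ to be independent of $\mathfrak t$, and one of these dimensions is known to be $1$.
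2. One short algebraic lemma handles the other implications. Applied to $K_n$ it gives (b)⇒(a), and applied to $K$ it gives (b)⇔(c).

None of the results just described is used, and there is no induction. The only surgery formula needed for Theorem 1 is the original large surgery formula.

The "$1$ or $U$" argument in the lemma is familiar from the theory of L-space links; see Gorsky and Némethi [GN, §2.2]. Identity (2) below appears in [He], where it is deduced from the staircase theorem. Ni and Wu [NW] compare the two basepoints for a different purpose, to bound differences of correction terms.

Section 4 treats the companion statement [E, Theorem 1.1] about $n<2g$. It is not needed for Theorem 1.

## 2. Standard background

Let $(Z,J,m)$ be either $(X,K,1)$ or $(Y,K_n,n)$. The two knots have the same exterior $E$. The meridian of $J$ represents $m\in\mathbb Z=H_1(E)$, and $J$ generates $H_1(Z)=\mathbb Z/m$.

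Let $C$ be the knot Floer complex of $J$ [OS1, R1, OS4], written as a finitely generated free complex over $\mathbb F[u,v]$. A disk $\phi$ is counted with weight $u^{n_w(\phi)}v^{n_z(\phi)}$. The Maslov degrees of $u$ and $v$ are $-2$ and $0$. Relative Spin$^c$ structures give an integer Alexander grading $A$, preserved by the differential, with $A(u)=-m$ and $A(v)=m$.

As usual, we cancel all arrows with coefficient $1$ (cf. [R1, Lemma 4.5]). The *generators* of $C$ then form a homogeneous basis of $\widehat{HFK}(Z,J)$. By the *class of $s$* we mean the set of generators $x$ with $A(x)\equiv s \pmod m$.

We use four standard facts.

**(F1) The two basepoints** ([OS4]; see also [RR, §2.2]). The span of the class of $s$ has a *vertical* differential, obtained by setting $u=0,v=1$, which strictly lowers $A$. It also has a *horizontal* differential, obtained by setting $u=1,v=0$, which strictly raises $A$. Their homologies are
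$$\widehat{HF}(Z,\mathfrak t_s)\quad\text{and}\quad\widehat{HF}(Z,\mathfrak t_s+\kappa),$$
respectively. Here $s\mapsto\mathfrak t_s$ is a bijection $\mathbb Z/m\to\mathrm{Spin}^c(Z)$, and $\kappa=\pm\mathrm{PD}[J]$ is independent of $s$.

**(F2) Genus** ([OS2, Ni]; see [NW, Theorem 2.2]). The largest and smallest Alexander gradings of generators differ by $2g+m-1$. For $J=K$ we normalize them to be $\pm g$.

**(F3) Symmetry** [OS1, §3]. For $J=K$, exchanging $u$ with $v$ and negating $A$ gives a homotopy equivalent complex. Moreover,
$$\widehat{HFK}_\mu(X,K,s)\cong\widehat{HFK}_{\mu-2s}(X,K,-s).$$

For the last fact, let $C_s$ be the part of $C$ in Alexander grading $s$, and put $U=uv$. Then $C_s$ is a free complex over $\mathbb F[U]$. It has one basis element for each $x$ in the class of $s$, of the form $v^jx$ if $A(x)\le s$ and $u^jx$ if $A(x)\ge s$. We use three quotients of it.

| Complex | Basis over $\mathbb F$ |
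|---|---|
| $\widehat C_s=C_s/UC_s$ | all $x$ in the class of $s$ |
| $F_s=C_s/uC_{s+m}$ | those with $A(x)\le s$ |
| $G_s=C_s/vC_{s-m}$ | those with $A(x)\ge s$ |

The complexes $C_s$ and $\widehat C_s$ are often denoted $A_s^-$ and $\widehat A_s$. Note that $F_s$ is a subcomplex of the vertical complex, and $G_s$ is a subcomplex of the horizontal complex.

If the whole class has $A\le s$, then $\widehat C_s=F_s$ is the entire vertical complex. If the whole class has $A\ge s$, then $\widehat C_s=G_s$ is the entire horizontal complex. For $J=K$, the $F_s$ form the knot filtration of $\widehat{CF}(X)$, and
$$H_*(\widehat C_s(K))\cong\widehat{HF}(X)\qquad\text{for }|s|\ge g. \tag{1}$$

**(F4) Large surgery** ([OS1, §4], [R1]). If $n\ge 2g$, the Spin$^c$ structures on $Y$ can be labelled by $[s]\in\mathbb Z/n$ so that
$$\widehat{HF}(Y,[s])\cong H_*(\widehat C_s(K))\qquad\text{for }|s|\le n/2.$$

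## 3. Proof of Theorem 1

For a complex $D$, write $b(D)=\dim_{\mathbb F}H_*(D)$.

**Lemma 2.** *For either knot and any $s$,*
$$b(\widehat C_s)=b(\widehat C_{s+m})=1\quad\Longleftrightarrow\quad b(F_s)+b(G_{s+m})=1.$$

*Proof.* Assume the left side. The graded module $H_*(C_s)$ is a finite sum of copies of $\mathbb F[U]$ and of modules $\mathbb F[U]/U^j$ with $j\geq 1$. By the universal coefficient theorem, these contribute $1$ and $2$, respectively, to $b(\widehat C_s)$. So $H_*(C_s)\cong\mathbb F[U]$, and likewise $H_*(C_{s+m})\cong\mathbb F[U]$.

The injective chain maps
$$C_s\xrightarrow{\ v\ }C_{s+m}\xrightarrow{\ u\ }C_s$$
have composite $U$. On homology, one of them is therefore multiplication by $1$ and the other is multiplication by $U$. Their cokernels $G_{s+m}$ and $F_s$ thus have homology of dimensions $0$ and $1$, in some order.

The converse follows from the exact sequences
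$$0\to G_{s+m}\xrightarrow{u}\widehat C_s\to F_s\to0,\qquad 0\to F_s\xrightarrow{v}\widehat C_{s+m}\to G_{s+m}\to0.\qquad\square$$

### Step 1: (a) implies (b)

Take $J=K_n$, and let $N_s$ be the number of generators in the class of $s$. By (F1),
$$N_s\ge\dim\widehat{HF}(Y,\mathfrak t_s)\qquad\text{and}\qquad N_s\ge\dim\widehat{HF}(Y,\mathfrak t_s+\kappa).$$
Summing either inequality over $s\in\mathbb Z/n$ gives $\dim\widehat{HFK}(Y,K_n)\ge\dim\widehat{HF}(Y)$. So (a) forces all these inequalities to be equalities.

Since $\kappa$ generates $H^2(Y)$, it follows that $\dim\widehat{HF}(Y,\mathfrak t)$ is independent of $\mathfrak t$. By (F4) and (1), $\widehat{HF}(Y,[g])\cong\widehat{HF}(X)\cong\mathbb F$. Hence $Y$ is an L-space.

### Step 2: (b) implies (a)

Again take $J=K_n$. By (F2), the Alexander gradings of any two generators differ by at most $2g+n-1<2n$. So any given class lies in two gradings, say $s$ and $s+n$.

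Then $\widehat C_s$ is the horizontal complex of this class and $\widehat C_{s+n}$ is its vertical complex. By (b), both have one-dimensional homology, so Lemma 2 gives
$$b(F_s)+b(G_{s+n})=1.$$
But $F_s$ is spanned by the generators in grading $s$, and $G_{s+n}$ by those in grading $s+n$. Each involves a single grading and so has zero differential. Thus every class contains exactly one generator, and $\dim\widehat{HFK}(Y,K_n)=n=\dim\widehat{HF}(Y)$.

### Step 3: a numerical form of (b)

For the rest of the proof take $J=K$, and put $p_s=b(F_s)$. By (F4) and (1), condition (b) says that $b(\widehat C_s)=1$ for every integer $s$. By (F3), $b(G_{s+1})=p_{-s-1}$. So Lemma 2 shows that (b) is equivalent to
$$p_s+p_{-s-1}=1\qquad\text{for all }s\in\mathbb Z. \tag{2}$$

### Step 4: (c) implies (2)

In a staircase, $p_s$ is $1$ if $\#\{i:n_i\le s\}$ is odd, and $0$ otherwise. Since $n_{-i}=-n_i$,
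$$\#\{i:n_i\le s\}+\#\{i:n_i\le -s-1\}=2k+1.$$
Exactly one of the two terms is odd, which proves (2).

### Step 5: (2) implies (c)

*Generators.* Let $e_s=\dim\widehat{HFK}(X,K,s)=b(F_s/F_{s-1})$. The long exact sequence of the pair gives
$$|p_s-p_{s-1}|\le e_s\le p_s+p_{s-1}.$$
Applying the upper bound at $-s$, and using (F3) and (2), also gives
$$e_s=e_{-s}\le 2-p_s-p_{s-1}.$$
Every $p_s$ is $0$ or $1$, so these inequalities say that $e_s=|p_s-p_{s-1}|$.

We have $p_s=0$ for $s<-g$ and $p_s=1$ for $s\ge g$. So $p_s$ changes value an odd number of times, say at $n_{-k}<\dots<n_k$. There is exactly one generator $x_i$ in each grading $n_i$, and there are no others. By (F2) and (F3), $n_k=g$ and $n_{-i}=-n_i$.

*Differential.* Let $\partial$ be the vertical differential. The changes in $p_s$ alternate between $0\to1$ and $1\to0$. Hence, if $k-i$ is odd, both $F_{n_i}$ and $F_{n_{i-1}-1}$ are acyclic. So is their quotient, which has basis $x_i,x_{i-1}$. Therefore
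$$\partial x_i=x_{i-1}+(\text{terms of lower filtration}).$$
For each such $i$, replace $x_{i-1}$ by $\partial x_i$.

Since $F_{g-1}$ is acyclic, a homogeneous cycle generating $H_*(F_g)=\widehat{HF}(X)$ has leading term $x_k$. Replace $x_k$ by this cycle. These changes of basis preserve filtration levels and Maslov degrees, and they put $\partial$ in the form stated in (c).

*Degrees.* By construction $\mu_k=d(X)$. If $k-i$ is positive and even, then $\partial x_{i+1}=x_i$, so $\mu_i=\mu_{i+1}-1$.

If $k-i$ is odd, then $\partial x_{-i}=x_{-i-1}$. By (F3) we have $\mu_{-j}=\mu_j-2n_j$, so
$$\mu_{i+1}-2n_{i+1}=\mu_i-2n_i-1.$$
This is the remaining formula in (c). Theorem 1 is proved. $\blacksquare$

## 4. Small surgery coefficients

The companion statement [E, Theorem 1.1] asserts that $K_n$ is never Floer simple for $0<n<2g$, in any homology sphere $X$. We prove this when $X$ is an L-space, and then show that it is false in general.

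**Proposition 3.** *If $X$ is an L-space and $K_n$ is Floer simple, then $n\ge2g$.*

The proof combines the count in Step 1 with Rasmussen's idea [R2] of computing $\widehat{HF}(X)$ from the dual knot. It needs one further standard result.

Take $J=K_n$. The meridian of $K$ is a longitude of $J$, with class $\varepsilon=\pm1$ in $H_1(E)$. For each $s\in\mathbb Z$, let $B_s$ be a copy of the vertical complex of the class of $s$. The mapping cone formula ([OS4, Theorem 6.1], in the form given in [RR, §2.3]) says that $\widehat{HF}(X)$ is the homology of the cone of
$$\sum_s(\pi_s+\rho_s):\ \bigoplus_{s\in\mathbb Z}\widehat C_s\longrightarrow\bigoplus_{s\in\mathbb Z}B_s .$$
Here $\pi_s$ is the projection $\widehat C_s\to F_s\subset B_s$. The map $\rho_s$ is the projection $\widehat C_s\to G_s$, followed by inclusion in the horizontal complex and a homotopy equivalence from that complex to $B_{s+\varepsilon}$.

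*Proof.* The count in Step 1 did not use $n\ge2g$. It shows that all classes have the same number $r\ge1$ of generators, and that the vertical and horizontal differentials vanish. The differential of $C$, whose coefficients are monomials, is therefore divisible by $uv$. So every $\widehat C_s$ and every $B_s$ has dimension $r$ and zero differential.

Picture the cone as an infinite zigzag. Its vertices are alternately of type $\widehat C$ and of type $B$. Its edges are alternately of type $\pi$ and of type $\rho$, with nondecreasing subscripts.

Between a vanishing $\pi$ and a vanishing $\rho$, in either order, lie an odd number of vertices. They span a direct summand of the cone, given by a linear map between spaces whose dimensions differ by $r$. Such a summand contributes at least $r$ to $\dim\widehat{HF}(X)=1$. For large $N$ we have $\pi_{-N}=0$ and $\rho_N=0$, so $r=1$.

Now suppose that $n<2g$, and let $a_-$ and $a_+$ be the extreme Alexander gradings of generators. By (F2),
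$$a_+-a_-=2g+n-1\ge2n.$$
Equality would put two generators in one class. So $s=a_-+n$ is less than $t=a_+-n$.

The only generator in the class of $s$ has grading $a_-<s$, so $\rho_s=0$. Similarly, $\pi_t=0$. The four vanishing edges $\pi_{-N},\rho_s,\pi_t,\rho_N$ occur in this order and cut out three summands as above. Thus $\dim\widehat{HF}(X)\ge3$, a contradiction. $\square$

Consequently, when $X$ is an L-space and $n$ is any positive integer, $K_n$ is Floer simple if and only if $n\ge2g$ and (c) holds.

**Example 4** (the L-space hypothesis cannot be dropped). Let $J$ be the simple knot $K(10,1,3)\subset L(10,1)$ of [R2, §2.1]. It is obtained by placing two basepoints three regions apart in the standard genus one Heegaard diagram. The diagram has ten generators, all in different Spin$^c$ structures, so $J$ is Floer simple.

The knot $K(p,q,k)$ has an integer surgery which is a homology sphere exactly when $k^2\equiv\pm q\pmod p$ [R2, Lemma 2.6]. Since $3^2\equiv-1\pmod{10}$, there is a knot $K$ in a homology sphere $X$ with $J=K_{\pm10}$. Reversing the ambient orientations if necessary, we may assume that $J=K_{10}$.

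The fundamental group of the exterior can be read from the diagram as in [R2, §3]. The $\beta$ curve crosses the $\alpha$ curve ten times. It crosses the arc joining the basepoints once after each of three consecutive such crossings, always in the same direction. Hence
$$\pi_1(E)=\langle a,c\mid(ac)^3a^7\rangle\cong\langle a,y\mid y^3a^7\rangle .$$
This is the group of the $(3,7)$ torus knot, so the Alexander polynomial of $K$ has breadth $12$. Therefore $2g(K)\ge12>10$, although $K_{10}$ is Floer simple.

Thus [E, Theorem 1.1] does not hold for arbitrary homology spheres. This does not affect the main theorem of [E], which assumes that $X$ is an L-space.

## References

Theorem and section numbers refer to the arXiv versions.

[E] E. Eftekhary, *Knots which admit a surgery with simple knot Floer homology groups*, Algebr. Geom. Topol. 11 (2011), 1243–1256; arXiv:1003.3567.

[GN] E. Gorsky and A. Némethi, *Lattice and Heegaard Floer homologies of algebraic links*, Int. Math. Res. Not. (2015); arXiv:1301.7636.

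[Ha] J. Hanselman, *Knot Floer homology as immersed curves*, arXiv:2305.16271.

[HRW] J. Hanselman, J. Rasmussen and L. Watson, *Bordered Floer homology for manifolds with torus boundary via immersed curves*, J. Amer. Math. Soc. 37 (2024).

[He] M. Hedden, *On Floer homology and the Berge conjecture on knots admitting lens space surgeries*, Trans. Amer. Math. Soc. 363 (2011); arXiv:0710.0357.

[LY] Z. Li and F. Ye, *2-torsion in instanton Floer homology*, arXiv:2405.16252.

[Ni] Y. Ni, *Link Floer homology detects the Thurston norm*, Geom. Topol. 13 (2009), 2991–3019.

[NW] Y. Ni and Z. Wu, *Heegaard Floer correction terms and rational genus bounds*, Adv. Math. 267 (2014); arXiv:1205.7053.

[OS1] P. Ozsváth and Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004), 58–116.

[OS2] P. Ozsváth and Z. Szabó, *Holomorphic disks and genus bounds*, Geom. Topol. 8 (2004), 311–334.

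[OS3] P. Ozsváth and Z. Szabó, *On knot Floer homology and lens space surgeries*, Topology 44 (2005), 1281–1300.

[OS4] P. Ozsváth and Z. Szabó, *Knot Floer homology and rational surgeries*, Algebr. Geom. Topol. 11 (2011), 1–68; arXiv:math/0504404.

[R1] J. Rasmussen, *Floer homology and knot complements*, Ph.D. thesis, Harvard University, 2003.

[R2] J. Rasmussen, *Lens space surgeries and L-space homology spheres*, arXiv:0710.2531.

[RR] J. Rasmussen and S. D. Rasmussen, *Floer simple manifolds and L-space intervals*, Adv. Math. 322 (2017); arXiv:1508.05900.
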